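# Sharp Shubin expansions for eigenvalue counting functions on self-affine Delone sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmieding and Treviño refined Shubin's trace formula on self-affine Delone sets for polynomial test functions, and left the case of continuous test functions open. We prove their expansion for the eigenvalue counting function itself, uniformly in the energy, and for all test functions of finite $p$-variation, with explicit remainders. Each subleading coefficient of the counting function is a Hölder function of the integrated density of states. Examples show that the remainders and the regularity threshold are optimal. They also show that the refined formula is false for general continuous functions, and that its subleading coefficients need not be measures.

## 1. Introduction

### 1.1. Setting

We work with the *renormalizable of finite type* (RFT) Delone sets of [ST1, ST2]. Thus $\Lambda\subset\mathbb R^d$ has finite local complexity, and translation on its hull $\Omega$ is minimal and uniquely ergodic. There are an expanding matrix $M\in\exp\mathfrak{gl}(d,\mathbb R)$ and a homeomorphism $\Phi$ of $\Omega$ with
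$$\Phi(\omega-x)=\Phi\omega-Mx.$$
The real cohomology of $\Omega$ is finite dimensional.

Put $Q=\det M$. Let $\lambda$ be the least modulus of an eigenvalue of $M$, and let $j+1$ be the largest size of a Jordan block of that modulus. Set $\delta=d\log\lambda/\log Q$. For a similarity, $\delta=1$ and $j=0$.

Let $H=H^d(\Omega;\mathbb R)$ and let $\Gamma=\Phi^*$ act on $H$. The *exponent* of an eigenvalue $\nu$ of $\Gamma$ is $s=d\log|\nu|/\log Q$. Grouping generalized eigenspaces by exponent gives $H=\bigoplus_s H_s$. The top space $H_d$ is spanned by the volume form [ST1]. Let $\kappa(s)$ be the largest size of a Jordan block in $H_s$, with $\kappa(s)=0$ if $H_s=0$.

Let $D_R$ be the closed ball of radius $R$ about $0$. Fix a bounded Borel set $B_0$ of positive volume such that $|\partial B_0+D_\epsilon|\le C\epsilon$ for $\epsilon\le1$. This is the property of Lipschitz domains used in the boundary estimates of [ST2]. Put
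$$B_T=M^{d\log T/\log Q}B_0,\qquad\text{so that }|B_T|=T^d|B_0|.$$

Throughout, $A=(A_\omega)$ is a self-adjoint pattern-equivariant operator of finite range. This means that $A_\omega$ acts on $\ell^2(\omega)$ and that, for some $R_A$, the entry $A_\omega(p,p')$ vanishes when $|p-p'|>R_A$ and depends only on $p'-p$ and $(\omega-p)\cap D_{R_A}$. We write $A_\omega|_B$ for the compression to $\ell^2(\omega\cap B)$. Let $J$ be a compact interval containing all the spectra, and let $\mu$ be the density of states measure.

Let $\Xi=\{\xi\in\Omega:0\in\xi\}$. For a locally constant $g:\Xi\to\mathbb R$, put
$$S_\omega(B,g)=\sum_{p\in\omega\cap B}g(\omega-p).$$
Placing a bump form of mass $g(\omega-p)$ at each point $p$ defines a class $[g]\in H$, and every class arises in this way. Fix a linear choice of representatives $h\mapsto\hat h$, and set
$$I_\omega(B,h)=S_\omega(B,\hat h).$$
Up to a boundary error, this is the integral over $B$ of any pattern-equivariant form representing $h$. For basis vectors $h\in H_s$, the quantities $I_\omega(B_T,h)$ are therefore the terms $\Psi(T)L(T)T^s$ of [ST2].

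### 1.2. Previous results

For **polynomials** $\varphi$, Schmieding and Treviño [ST2, Theorem 1 and its proof] obtained
$$\operatorname{tr}\varphi(A_\omega|_{B_T})=\sum_{s\ge d-\delta}I_\omega(B_T,\rho_s(\varphi))+O_\varphi(|\partial B_T|).\tag{1}$$
Here $\rho_s(\varphi)$ is the $H_s$-component of the class of the function $\operatorname{diag}\varphi(A):\xi\mapsto\varphi(A_\xi)(0,0)$. Its coordinates are their traces $\tau_{i,j,k}(\varphi(A))$, and their $\limsup$ formula is read off from (1). They leave the extension to continuous $\varphi$ open.

Treviño [T1] obtained growth exponents for $\operatorname{tr}(A|_{B_T})$ for Lipschitz finite-range operators on random substitution tilings. As a statement about test functions, this again concerns polynomials. Deviations of additive observables are studied in [Sa2, BS, ST1]. Related later work treats transversal Hölder regularity [T2] and traces on holomorphically closed subalgebras of Cantor crossed products [T3].

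For the **counting function**, Lenz and Stollmann [LS] proved uniform convergence to the integrated density of states. Lenz, Müller and Veselić [LMV] gave explicit bounds on $\mathbb Z^d$. Their relative error contains $1/L+L/T$ for an auxiliary scale $L$, so it gives at best a remainder $T^{d-1/2}$, with no subleading terms.

I know of no earlier version of (1) for counting functions or for test functions of low regularity.

### 1.3. New results

For $0<\alpha\le1$, let $X_\alpha$ be the space of functions $\varphi:J\to\mathbb R$, not necessarily continuous, with
$$\|\varphi\|_\alpha=\sup|\varphi|+\sup_{x_0<\dots<x_k}\Big(\sum_i|\varphi(x_i)-\varphi(x_{i-1})|^{1/\alpha}\Big)^\alpha<\infty.$$
Thus $X_1$ is the space of functions of bounded variation, and $X_\alpha$ contains all $\alpha$-Hölder functions. For $1<\alpha<2$, let $X_\alpha=C^{1,\alpha-1}(J)$. Define a set of exponents $\Sigma_\alpha$ and a remainder $R_\alpha$ as follows.

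| Range of $\alpha$ | $\Sigma_\alpha$ | $R_\alpha(T)$ |
|---|---|---|
| $0<\alpha<1$ | $s>d-\alpha\delta$ | $T^{d-\alpha\delta}(\log T)^{\alpha j+\kappa(d-\alpha\delta)}$ |
| $\alpha=1$ | $s>d-\delta$ | $T^{d-\delta}(\log T)^{1+2j+\kappa(d-\delta)}$ |
| $1<\alpha<2$ | $s\ge d-\delta$ | $T^{d-\delta}(\log T)^j$ |

**Theorem 1.** *Let $\Lambda$ be any RFT Delone set and $0<\alpha<2$. There are bounded linear maps $\rho_s:X_\alpha\to H_s$, for $s\in\Sigma_\alpha$, such that*
$$\Big|\operatorname{tr}\varphi(A_\omega|_{B_T})-\sum_{s\in\Sigma_\alpha}I_\omega(B_T,\rho_s(\varphi))\Big|\le C\|\varphi\|_\alpha R_\alpha(T)\tag{2}$$
*for all $\varphi\in X_\alpha$, $\omega\in\Omega$ and $T\ge2$. The coefficients $\rho_s(\varphi)$ are independent of $\omega$, $B_0$ and $\alpha$. For polynomials they are those of (1).*

In particular, the term of order $T^s$ with $s>d-\delta$ persists whenever $\alpha>(d-s)/\delta$.

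Let $n_\omega(B,E)$ be the number of eigenvalues of $A_\omega|_B$ that are at most $E$. For $s>d-\delta$, put $\mathcal N_s(E)=\rho_s(1_{(-\infty,E]})$.

**Theorem 2.** *The functions $\mathcal N_s$ are bounded, and*
$$\sup_{\omega,\,E}\Big|n_\omega(B_T,E)-|B_T|\,\mu((-\infty,E])-\sum_{d-\delta<s<d}I_\omega(B_T,\mathcal N_s(E))\Big|\le CR_1(T).\tag{3}$$
*For $0<\theta<1-(d-s)/\delta$ and $E<E'$,*
$$\|\mathcal N_s(E')-\mathcal N_s(E)\|\le C_\theta\,\mu((E,E'])^\theta.\tag{4}$$
*For absolutely continuous $\varphi$, with $E_+=\max J$,*
$$\rho_s(\varphi)=\varphi(E_+)\mathcal N_s(E_+)-\int_J\varphi'(E)\mathcal N_s(E)\,dE.\tag{5}$$

Thus $\mathcal N_s$ is constant on spectral gaps and continuous wherever the integrated density of states is continuous. For a self-similar set with no exponent equal to $d-1$, the remainder in (3) is $O(T^{d-1}\log T)$.

**Theorem 3 (sharpness).**

*(a) Let $d\ge2$, $0<\alpha<1$, $d-1<s_0<d-\alpha$ and $\epsilon>0$. There is a self-similar RFT set whose only exponents above $d-1$ are $d$ and some $s$ with $|s-s_0|<\epsilon$, and which has the following property. For some operator $A$, some $\alpha$-Hölder $\varphi$, some $\omega$, and $B_T=(-T,T)^d$,*
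$$\operatorname{tr}\varphi(A_\omega|_{B_T})-|B_T|\int\varphi\,d\mu\sim c_0T^{e}$$
*along a sequence $T\to\infty$, where $c_0>0$ and $e>\max(s,d-\alpha-\epsilon)$. On polynomials, $\rho_s$ is unbounded in the $\alpha$-Hölder norm and is not given by any finite signed measure of compact support. The function $\mathcal N_s$ has infinite variation.*

*(b) For every $d\ge1$ there are a self-similar RFT set with $\dim H=1$ and an operator for which the left side of (3), for cubes, is at least $c_0T^{d-1}\log T$ along a sequence $T\to\infty$. For $d=1$ the operator is a Schrödinger operator with a two-valued potential.*

Part (a) answers the question of [ST2] negatively: after subtracting the volume term and dividing by $T^s$, the $\limsup$ is $+\infty$. It also shows that neither the power $d-\alpha$ nor the threshold $\alpha>d-s$ can be lowered in general.

Part (a) corrects the assertion in [ST2, Theorem 1 and Proposition 2, arXiv version] that all the coefficients are measures. That argument needs the traces to be continuous in operator norm. The polynomial expansion (1) is unaffected.

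I do not settle the endpoint $\alpha=d-s$, the analogue of (a) for $d=1$, or the optimality of the extra logarithms due to $j$ and $\kappa$. Random substitutions are not treated.

**Method.** We write the spectral sum as a series of ergodic sums, one for each scale, and renormalize each at its own scale. Finite-rank decoupling and averaging over shifted grids are used at a single scale in [LS, LMV]. Summing corrections in the rapidly expanding directions is in the spirit of [BS].

## 2. Renormalizing local observables

Constants may depend on $\Lambda,A,J,\alpha,B_0$, but not on $\omega,T,n,\varphi$. Norms of functions on $\Xi$ are supremum norms. Put
$$\varepsilon_n=\|M^{-n}\|\asymp(n+1)^j\lambda^{-n},\qquad\beta_n=Q^n\varepsilon_n,\qquad P_n=M^n[0,1)^d,\qquad b(B)=|\partial B+D_1|.$$
Let $r_0>0$ be smaller than every distance between distinct points of $\Lambda$. Since $D_1\subset M^nD_C$ for all $n\ge0$, packing and covering give
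$$\begin{aligned}
\#\big(\omega\cap(y+M^nD_R)\big)&\le C_RQ^n,\\
|\partial B+M^nD_R|+\#\big(\omega\cap(\partial B+M^nD_R)\big)&\le C_RQ^nb(M^{-n}B).
\end{aligned}\tag{6}$$

We identify Čech cohomology with pattern-equivariant de Rham cohomology [KP], and use two standard facts.

* **(F1)** Redistributing mass over bounded distances by a pattern-equivariant rule does not change a class. Indeed, two bump forms of equal mass differ by the differential of a compactly supported form. With a partition of unity, this also shows that $g\mapsto[g]$ is onto.
* **(F2)** If $[g]=0$, then $|S_\omega(B,g)|\le C_gb(B)$. To see this, apply Stokes' theorem to a bounded primitive, tested against a mollification of $1_B$.

For $\xi\in\Xi$, choose a point $v(\xi)$ of the Delone set $\Phi^{-1}\xi$, depending continuously on $\xi$. Such a choice exists locally, and local choices can be patched over a finite clopen partition of $\Xi$. Define the *parent* of $p\in\Phi\omega$ by
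$$\pi_\omega(p)=M^{-1}p+v(\Phi\omega-p)\in\omega.$$
Define a positive operator $L$ by summing over children:
$$Lg(\xi)=\sum_{p\in\Phi\xi:\ \pi_\xi(p)=0}g(\Phi\xi-p).$$

Say that $g$ has *level $n$* if $g(\xi)$ is determined by $\xi\cap M^nD_R$. Here $R$ is independent of $n$, and is fixed large enough for all the constructions below.

**Lemma 1.**

1. *We have $\|L^ng\|\le CQ^n\|g\|$ and*
$$|S_\omega(B,g)-S_{\Phi^{-n}\omega}(M^{-n}B,L^ng)|\le CQ^n\|g\|\,b(M^{-n}B).$$
2. *There is $R'$ such that, for every $n$ and every $g$ of level $n$, the function $L^ng$ lies in the finite-dimensional space $V$ of functions determined by $\xi\cap D_{R'}$.*
3. *We have $[Lg]=\Gamma[g]$.*

*Proof.* (1) The operator $L^n$ sums over $n$-th generation descendants. The $n$-th ancestor $x$ of $p$ satisfies
$$|x-M^{-n}p|\le\sup|v|\sum_k\varepsilon_k\le C.$$
So the descendants of $x$ lie in $M^n(x+D_C)$. A point counted in only one of the two sums lies in $\partial B+M^nD_C$. Both bounds follow from (6).

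(2) We do not assume that $\Phi$ is given by a local rule. We claim that there is $c$ with the following property:

> If $K\ni0$ is bounded and convex, and $g$ is determined by $\xi\cap MK$, then $Lg$ is determined by $\xi\cap(K+D_{2c})$.

Iterating the claim proves (2) with $R'=R+2c\sum_k\varepsilon_k$.

Fix $0<\eta<r_0/4$ with $\varepsilon_1\eta<r_0/2$. Fix $R_1$ so that every ball of radius $R_1/2$ meets every $\omega$. By uniform continuity of $\Phi$, the following holds for large $c$. If $\omega,\omega'$ agree on $D_c$, then $\Phi\omega$ and $\Phi\omega'-t$ agree on $D_{R_1}$ for some $|t|<\eta$. By uniform discreteness, $t$ is determined by any one point of $\Phi\omega$ in that ball.

Suppose that $\xi,\xi'\in\Xi$ agree on $K+D_{2c}$. For $y\in K+D_c$, apply the preceding statement to $\xi-y$ and $\xi'-y$. The resulting vector $t(y)$ is locally constant, hence constant. So $\Phi\xi$ and $\Phi\xi'-t$ agree on $M(K+D_c)$.

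Let $p\in\Phi\xi$ be a child of $0$. Then $|p|\le\|M\|\sup|v|$. Hence $p+t\in\Phi\xi'$, and the patterns $\Phi\xi-p$ and $\Phi\xi'-p-t$ agree on $MK+D_{c'}$, where $c'\to\infty$ with $c$. They have the same value of $g$. For large $c$, their values of $v$ differ by less than $r_0/2$. It follows that $|\pi_{\xi'}(p+t)|<r_0$, so $\pi_{\xi'}(p+t)=0$.

By symmetry, $p\mapsto p+t$ is a bijection between the two sets of children. Thus $Lg(\xi)=Lg(\xi')$.

(3) It suffices to take $g=1_U$ with $U$ a small clopen set. The class $[1_U]$ is the Thom class of the transversal $U$, that is, the image of the compactly supported orientation class of a thin flow box around $U$. Since $\det M>0$, the class $\Gamma[1_U]$ is the Thom class of $\Phi^{-1}U$.

For small $U$, the maps $\xi\mapsto\Phi^{-1}\xi-tv(\xi)$, $0\le t\le1$, form an isotopy of transversals. This preserves the Thom class. The isotopy ends at a clopen set $U'\subset\Xi$ with $L1_U=1_{U'}$. ∎

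**Lemma 2.** *If $g$ has level $n$, then $\|\Gamma^n[g]\|\le CQ^n\|g\|$ and*
$$|S_\omega(B,g)-I_{\Phi^{-n}\omega}(M^{-n}B,\Gamma^n[g])|\le CQ^n\|g\|\,b(M^{-n}B).$$

*Proof.* On the finite-dimensional space $V$ we have $\|[f]\|\le C\|f\|$. Applying (F2) to a basis also gives $|S_\omega(B,f)-I_\omega(B,[f])|\le C\|f\|b(B)$ for $f\in V$. Take $f=L^ng$ and use Lemma 1. ∎

Let $W(\xi)$ be the Voronoi cell of $0$ in $\xi$. The next lemma shows that nonzero coefficients really contribute to (2).

**Lemma 3.** *For $h\in H$, the function*
$$g_{h,n}(\xi)=Q^{-n}\int_{W(\xi)}I_{\xi-x}(P_n,h)\,dx$$
*has level $n$ and class $h$. Consequently $\|\Gamma^nh\|\le C\sup_\omega|I_\omega(P_n,h)|$.*

*Proof.* The assertion about the level is clear. The function $g_{h,n}$ is obtained from $\hat h$ by letting each point $p$ send to $p'$ the fraction $Q^{-n}|\operatorname{Vor}(p')\cap(p-P_n)|$ of its mass. These fractions sum to $1$, so (F1) gives $[g_{h,n}]=h$. The inequality follows from Lemma 2. ∎

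## 3. Summing over scales

Fix $\alpha$, and put $a_n=Q^n\varepsilon_n^\alpha$. Both $(a_n)$ and $(\beta_n)$ are submultiplicative. Let $\Pi$ be the spectral projection of $H$ onto $\bigoplus_{s\in\Sigma_\alpha}H_s$.

Write $B=B_T$ and $N=\lfloor d\log T/\log Q\rfloor$. Then $M^{-N}B=M^tB_0$ for some $t\in[0,1)$. Since $M^{-m}D_1\subset D_{\varepsilon_m}$, the hypothesis on $B_0$ gives
$$B\subset M^ND_C,\qquad b(M^{-n}B)\le C\beta_{N-n}\quad(0\le n\le N).\tag{7}$$

**Proposition 4.** *Suppose that $g_n$ has level $n$ and $\|g_n\|\le\varepsilon_n^\alpha$ for every $n\ge0$. Then $\rho=\sum_{n\ge0}\Pi[g_n]$ converges, $\|\rho\|\le C$, and*
$$\Big|\sum_{n=0}^NS_\omega(B,g_n)-I_\omega(B,\rho)\Big|+\sum_{n=0}^Na_n\beta_{N-n}\le CR_\alpha(T).$$

*Proof.* Put
$$r_m=\|\Gamma^m(1-\Pi)\|,\qquad u_m=\|\Gamma^{-m}\Pi\|,\qquad U_n=1+\sum_{m=1}^nu_m\beta_m.$$
Every eigenvalue on $\Pi H$ has modulus greater than $Q\lambda^{-\alpha}$. Hence $\sum_m u_ma_m<\infty$. By Lemma 2, $h_n=\Gamma^n[g_n]$ satisfies $\|h_n\|\le Ca_n$. This proves the assertions about $\rho$.

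Abbreviate $I_n(h)=I_{\Phi^{-n}\omega}(M^{-n}B,h)$. By Lemma 2 and (7),
$$S_\omega(B,g_n)=I_n(h_n)+O(a_n\beta_{N-n}).\tag{8}$$
Applying Lemma 2 at level $1$ to $\hat h$ gives
$$|I_n(h)-I_{n+1}(\Gamma h)|\le C\|h\|\beta_{N-n}\qquad(n<N).$$
Also $|I_N(h)|\le C\|h\|$. Telescoping forwards on $(1-\Pi)H$ and backwards on $\Pi H$, we obtain
$$|I_n((1-\Pi)h)|\le C\|h\|\sum_{m=0}^{N-n}r_m\beta_{N-n-m},\tag{9}$$
$$|I_n(\Pi h)-I_0(\Gamma^{-n}\Pi h)|\le C\|h\|\sum_{m=1}^nu_m\beta_{N-n+m}\le C\|h\|U_n\beta_{N-n}.\tag{10}$$

The tail $\sum_{n>N}\Pi[g_n]$ equals $\Gamma^{-N}h'$, where $h'\in\Pi H$ and
$$\|h'\|\le C\sum_{m\ge1}u_ma_{N+m}\le Ca_N.$$
By (10) with $n=N$, the tail contributes $O(U_Na_N)$ to $I_0(\rho)$. Combining this with (8)–(10), the quantity to be estimated is at most a constant times
$$\sum_{n=0}^NU_na_n\beta_{N-n}+\sum_{n+m+k=N}a_nr_m\beta_k.\tag{11}$$

Put $x=Q\lambda^{-\min(\alpha,1)}$, so that $x^N\asymp T^{d-\min(\alpha,1)\delta}$.

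Suppose first that $\alpha\le1$. Then $U_n$ is bounded, and
$$a_n\le C(n+1)^{\alpha j}x^n,\qquad\sum_{m\le N}r_mx^{-m}\le C(N+1)^{\kappa(d-\alpha\delta)}.$$
The sum $\sum_{k\le N}\beta_kx^{-k}$ is bounded if $\alpha<1$, and is $O((N+1)^{j+1})$ if $\alpha=1$.

Suppose next that $\alpha>1$. Then $U_n$ grows at most polynomially. Both $\sum U_na_nx^{-n}$ and $\sum r_mx^{-m}$ converge, and $\beta_k\le C(k+1)^jx^k$.

In each case (11) is $O(R_\alpha(T))$. ∎

## 4. Proof of Theorem 1

Normalize $\|\varphi\|_\alpha=1$. Put $F_\omega(K)=\operatorname{tr}\varphi(A_\omega|_K)$, which is zero if $\omega\cap K$ is empty. We construct functions $g_n$ of level $n$, independent of $\omega$ and $B$, such that
$$\|g_n\|\le C\varepsilon_n^\alpha,\qquad\Big|F_\omega(B)-\sum_{n=0}^NS_\omega(B,g_n)\Big|\le C\sum_{n=0}^Na_n\beta_{N-n}.\tag{12}$$
Proposition 4 then gives (2), with $\rho_s(\varphi)$ the components of $\rho(\varphi)=\sum_n\Pi[g_n]$.

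### 4.1. The case $\alpha\le1$

**Lemma 5.** *Let $Y,Y'$ be Hermitian $l\times l$ matrices with spectra in $J$, and suppose $\operatorname{rank}(Y-Y')\le k$. Then*
$$|\operatorname{tr}\varphi(Y)-\operatorname{tr}\varphi(Y')|\le l^{1-\alpha}k^\alpha.$$

*Proof.* We may assume $k\ge1$. The increasingly ordered eigenvalues satisfy $y_i\le y'_{i+k}$ and $y'_i\le y_{i+k}$. Hence $\max(y_i,y_i')\le\min(y_{i+k},y'_{i+k})$.

So, for $i$ in one residue class modulo $k$, the intervals between $y_i$ and $y'_i$ have disjoint interiors. Therefore $\sum_i|\varphi(y_i)-\varphi(y_i')|^{1/\alpha}\le k$. Hölder's inequality finishes the proof. ∎

For a set function $G$, define
$$(\mathsf E_nG)(K)=Q^{-n}\int_{\mathbb R^d}G\big(K\cap(x+P_n)\big)\,dx.$$
This is the average, over translates of the grid with cell $P_n$, of the sum of $G$ over the pieces into which the grid cuts $K$. All integrands below are bounded, Borel and compactly supported. By Fubini's theorem, the operators $\mathsf E_n$ commute.

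Let $K\subset y+M^nD_C$, and cut $K$ along one such grid. The matrix $A_\omega|_K$ has size $O(Q^n)$. Decoupling the pieces changes only the rows indexed by points within $R_A$ of a wall. There are $O(Q^n\varepsilon_n)$ such points, because $M^{-n}$ maps the $(R_A+r_0)$-neighbourhood of the walls into a $C\varepsilon_n$-neighbourhood of the walls of a unit grid. Lemma 5 and averaging give
$$|((1-\mathsf E_n)F_\omega)(K)|\le Ca_n.\tag{13}$$

By commutativity,
$$F=(1-\mathsf E_N)F+\mathsf E_0F+\sum_{n=1}^N\Big(\mathsf E_n(1-\mathsf E_{n-1})F-\mathsf E_{n-1}(1-\mathsf E_n)F\Big).\tag{14}$$
Evaluate this identity at $B$. The first term is $O(a_N)$, by (7) and (13).

Assign the index $n=0$ to $\mathsf E_0F$. Each remaining term of index $n$ has the form $\pm\mathsf E_mG$, with $m\in\{n-1,n\}$. By (13) and $a_{n-1}\asymp a_n$, or trivially if $n=0$, we have $|G_\omega(K)|\le Ca_n$ whenever $K$ lies in a translate of $P_m$. Moreover, $G_\omega(K)$ is translation equivariant and is determined by $\omega\cap(K+D_{R_A})$.

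If $x+P_m$ misses $\partial B$, then
$$G_\omega(B\cap(x+P_m))=1_B(x)\,G_\omega(x+P_m).$$
By (6) and (7), the other values of $x$ form a set of volume $O(Q^m\beta_{N-m})$. Hence
$$(\mathsf E_mG_\omega)(B)=Q^{-m}\int_BG_\omega(x+P_m)\,dx+O(a_n\beta_{N-n}).\tag{15}$$

Now put
$$g(\xi)=Q^{-m}\int_{W(\xi)}G_\xi(x+P_m)\,dx.$$
This function has level $n$ and norm $O(\varepsilon_n^\alpha)$. The sum $S_\omega(B,g)$ is the main term of (15), with $B$ replaced by the union of the Voronoi cells of the points of $\omega\cap B$. That replacement costs at most
$$C\varepsilon_n^\alpha b(B)\le C\varepsilon_n^\alpha\beta_n\beta_{N-n}\le Ca_n\beta_{N-n}.$$
Let $g_n$ be the signed sum of the one or two functions $g$ of index $n$. Then (12) holds, and $g_n$ is linear in $\varphi$.

### 4.2. The case $\alpha>1$

By Jackson's theorem there are polynomials $f_n$ of degree at most $1/\varepsilon_n$ with $\sup_J|\varphi-f_n|\le C\varepsilon_n^\alpha$. Put
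$$f_{-1}=0,\qquad\varphi_n=f_n-f_{n-1},\qquad g_n=\operatorname{diag}\varphi_n(A).$$
Then $\|g_n\|\le C\varepsilon_n^\alpha$. Since $D_{C/\varepsilon_n}\subset M^nD_C$, the function $g_n$ has level $n$.

The diagonal entries of $\varphi_n(A_\omega|_B)$ and $\varphi_n(A_\omega)$ agree at all points of $\omega\cap B$ outside $\partial B+M^nD_C$. All these entries are $O(\varepsilon_n^\alpha)$. By (6) and (7),
$$\operatorname{tr}\varphi_n(A_\omega|_B)=S_\omega(B,g_n)+O(a_n\beta_{N-n}).$$
Also $\operatorname{tr}(\varphi-f_N)(A_\omega|_B)=O(a_N)$. This proves (12).

In this case $\rho(\varphi)=\lim_n\Pi[\operatorname{diag}f_n(A)]$. By Lemma 2, another choice of approximants changes the $n$-th term by $O(u_na_n)$, which tends to $0$. Hence $\rho$ is well defined and linear, and equals $\Pi[\operatorname{diag}\varphi(A)]$ for polynomials.

### 4.3. Uniqueness and compatibility

For $\alpha\le1$, estimate (2) with $B_0=[0,1)^d$ determines the coefficients. Indeed, the difference $h\in\Pi H$ of two candidates satisfies, by Lemma 3,
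$$\|h\|\le u_N\|\Gamma^Nh\|\le Cu_NR_\alpha(Q^{N/d})\longrightarrow0.$$

Suppose that $\alpha\le1$ and $\varphi\in X_{\alpha'}$ with $\alpha'>\alpha$. By (9), the terms of the $\alpha'$-expansion with $s\notin\Sigma_\alpha$ are $O(R_\alpha(T))$. Uniqueness shows that the other coefficients agree with those of the $\alpha$-expansion. For two values of $\alpha$ above $1$, the same approximants $f_n$ can be used. This completes the proof of Theorem 1. ∎

**Remark (Lipschitz operators).** For $\alpha\le1$ and $\alpha$-Hölder $\varphi$, estimate (2) holds, with the Hölder norm, for a larger class of operators. It suffices that $A$ is self-adjoint, translation equivariant and of finite range, and that its entries change by $O(1/R)$ when the pattern is changed beyond distance $R$. This is the kind of regularity considered in [T1].

To prove this, choose self-adjoint $A^{(n)}$ with the same hopping range, with entries determined within distance $C/\varepsilon_n$, and with $\|A-A^{(n)}\|\le C\varepsilon_n$. Extend $\varphi$ and enlarge $J$ if necessary. Weyl's inequality gives $|F(K)-F^{(n)}(K)|\le C\varepsilon_n^\alpha\#(\omega\cap K)$. Now telescope $\mathsf E_nF^{(n)}$ instead of $\mathsf E_nF$. The additional terms $\mathsf E_{n-1}(F^{(n)}-F^{(n-1)})$ are handled exactly as in (15), and again give functions of level $n$.

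## 5. Proof of Theorem 2

Indicators of half-lines have uniformly bounded $X_1$-norm. So the functions $\mathcal N_s$ are bounded, and (2) holds for $n_\omega(B_T,E)$ uniformly in $E$.

The term with $s=d$ is a bounded multiple of $|B_T|$, up to $O(b(B_T))$. The other terms are uniformly $o(T^d)$, by (10) with $n=N$. Thus $n_\omega(B_T,E)/|B_T|$ converges uniformly. Its limit is right-continuous, so it equals $\mu((-\infty,E])$. This proves (3).

Formula (5) follows from uniqueness (§4.3) and the identity
$$\operatorname{tr}\varphi(A_\omega|_B)=\varphi(E_+)n_\omega(B,E_+)-\int_J\varphi'(E)n_\omega(B,E)\,dE.$$

To prove (4), let $\mathfrak m(g)=\lim_T S_\omega(B_T,g)/|B_T|$. This is integration against the frequency measure on $\Xi$, which has full support by minimality. By (F2), $\mathfrak m(g)$ depends only on $[g]$. By Lemma 1(1), $\mathfrak m(Lg)=Q\mathfrak m(g)$.

Put $h=\rho(1_{(E,E']})$ and $t=\mu((E,E'])$, so that $\mathfrak m(\hat h)=t$. Put
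$$e_n=(Q/\lambda)^n(n+1)^{1+2j+\kappa(d-\delta)}.$$
Eigenvalue counts are nonnegative, so (2) gives $I_\omega(P_n,h)\ge-Ce_n$ for every $\omega$. By Lemmas 1 and 3 and positivity of $L$, the function $f=L^ng_{h,n}\in V$ satisfies
$$f\ge-Ce_n,\qquad\mathfrak m(f)=Q^nt,\qquad[f]=\Gamma^nh.$$
Functions in $V$ are constant on the atoms of a fixed finite partition, and each atom has positive measure. Therefore $\|f\|\le C(Q^nt+e_n)$. The $H_s$-component of $h$ consequently satisfies
$$\|h_s\|\le C(n+1)^C\lambda^{n(d-s)/\delta}(t+\lambda^{-n}).$$
If $t>0$, choose $n$ with $\lambda^{-n}\asymp t$. If $t=0$, let $n\to\infty$. This gives (4). ∎

## 6. Proof of Theorem 3

We use the following standard facts [AP, Sa1]. The hull of a primitive polyhedral substitution of finite local complexity is minimal and uniquely ergodic, and the substitution maps it onto itself. If this map is also injective, the hull has finite-dimensional real cohomology, and so it is RFT.

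### 6.1. Part (a): wires of all lengths

**The Delone set.** Let $q\ge5$ be prime, and put $Q=q^d$ and $w=q^{d-1}-1$. A cubical block of side $q$ has $w+1$ rows parallel to the first axis. Choose $1\le m\le w$ with $q\nmid m$. Define a block substitution $\sigma$ on $\{0,1\}$ as follows.

* In $\sigma(1)$, one row is $0^q$ and the other $w$ rows are $1^q$.
* In $\sigma(0)$, exactly $m$ rows are $0\,1^{q-2}\,0$ and the others are $0^q$.

The substitution is primitive. With $c=m(q-2)$, its matrix is
$$Z=\begin{pmatrix}Q-c&c\\ q&qw\end{pmatrix},$$
with eigenvalues $Q$ and $\nu=qw-c\ge2w>q^{d-1}$.

Call a maximal horizontal run of ones a *wire*. In a substituted configuration $\sigma(u)$, the wires of length $q-2$ are exactly those inside the blocks $\sigma(0)$. Their left endpoints, reduced modulo $q$, form a fixed $m$-element subset of $(\mathbb Z/q)^d$. The order of the stabilizer of this subset divides both $m$ and $q^d$, so the stabilizer is trivial. Hence the block grid, and then $u$, can be recovered. Thus $\sigma$ is injective on the hull.

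Encode $u$ by the points $x+\frac13(1+u(x),1,\dots,1)$, $x\in\mathbb Z^d$. These points locally determine the labelled unit cubes. We obtain an RFT Delone set with $M=q\,\mathrm{Id}$.

**Its exponents.** In §2, choose the parent of a cell to be the cell from which it is substituted. Then $L^Ng(\xi)$ is the sum of $g$ over a block $\sigma^N(a)$, where $a$ is the letter of $\xi$ at the origin. Fix one such $\xi$ for each letter $a$, and call the resulting value $x_N(a)$.

Changing the surroundings of the block changes this sum by $O_g(q^{N(d-1)})$. So $x_{N+1}=Zx_N+O_g(q^{N(d-1)})$. Both eigenvalues of $Z$ exceed $q^{d-1}$. Hence $\chi(g)=\lim Z^{-N}x_N$ exists, and
$$x_N=Z^N\chi(g)+O_g(q^{N(d-1)}).$$

By (F2), $\chi$ descends to $H$, where $\chi\Gamma=Z\chi$. It is onto $\mathbb R^2$, as one sees from functions of the letter at the origin. If $\chi(g)=0$, then $\|L^Ng\|=O(q^{N(d-1)})$, and Lemma 1 gives the same bound for $\Gamma^N[g]$.

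So the only eigenvalues of $\Gamma$ of modulus above $q^{d-1}$ are $Q$ and $\nu$, and both are simple. Put $s=\log_q\nu$.

**Counting wires.** The number $z_N$ of zeros in $\sigma^N(0)$ satisfies $z_0=1$ and $z_{N+1}=\nu z_N+qQ^N$. Thus
$$z_N=fQ^N+(1-f)\nu^N,\qquad f=\frac q{Q-\nu}\in(0,1).$$
Under substitution, a wire of length $\ell$ produces $w$ wires of length $q\ell$, and a zero produces $m$ wires of length $q-2$. No wires merge, because every row of $\sigma(0)$ begins and ends with $0$.

It follows that every row of $\sigma^N(0)$ begins and ends with $0$. For $0\le k<N$, this block contains exactly $mw^kz_{N-1-k}$ wires of length $\ell_k=(q-2)q^k$, and it contains no other wires.

**The operator.** Let $A$ be the graph Laplacian of the graph joining horizontally adjacent ones, and take $J=[0,4]$. Each zero contributes the eigenvalue $0$. A wire of length $\ell$ contributes the eigenvalues $2-2\cos(\pi i/\ell)$, $0\le i<\ell$.

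Define polynomials $G_k$ by $G_{-1}=0$ and, for $k\ge0$,
$$\begin{aligned}
G_k(2-2\cos\vartheta)&=2\sin^2\vartheta\,\cos(2\ell_k\vartheta)\\
&=\cos(2\ell_k\vartheta)-\tfrac12\cos(2(\ell_k+1)\vartheta)-\tfrac12\cos(2(\ell_k-1)\vartheta).
\end{aligned}$$
Then $G_k(0)=0$, and on $J$ we have $|G_k|\le2$ and $|G_k'|\le2+2\ell_k$.

For an integer $t$, the sum $\sum_{i<\ell}\cos(2\pi ti/\ell)$ equals $\ell$ if $\ell\mid t$, and is zero otherwise. No $\ell_n$ divides $\ell_k\pm1$, because $q-2\ge3$. So the trace of $G_k$ on a wire of length $\ell_n$ is $\ell_n$ if $n\le k$, and zero otherwise.

Consequently $\psi_k=G_k-G_{k-1}$ detects only the wires of length $\ell_k$:
$$\operatorname{tr}\psi_k(A|_{\sigma^N(0)})=
\begin{cases}c\,(qw)^kz_{N-1-k},&k<N,\\0,&k\ge N.\end{cases}\tag{16}$$

**Failure of the expansion.** Put $\gamma=q^{1-\alpha}w$. For large $q$, we can choose an admissible $m$ with $\nu=q^{s_0}+O(q)$. As $q\to\infty$, we then have $s\to s_0$ and $e:=\log_q\gamma\to d-\alpha$. Fix $q$ so large that $|s-s_0|<\epsilon$ and $e>\max(s,d-\alpha-\epsilon)$. In particular, $\nu<\gamma<qw<Q$.

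The function $\varphi=\sum_{k\ge0}q^{-\alpha k}\psi_k$ is $\alpha$-Hölder on $J$, because
$$|\varphi(x)-\varphi(y)|\le C\sum_kq^{-\alpha k}\min(1,q^k|x-y|)\le C|x-y|^\alpha.$$
Summing (16) gives the exact formula
$$\begin{aligned}
\operatorname{tr}\varphi(A|_{\sigma^N(0)})&=cf\,\frac{Q^N-\gamma^N}{Q-\gamma}+c(1-f)\,\frac{\gamma^N-\nu^N}{\gamma-\nu}\\
&=\frac{cf}{Q-\gamma}\,Q^N+\frac{c(qw-\gamma)}{(Q-\gamma)(\gamma-\nu)}\,\gamma^N-\frac{c(1-f)}{\gamma-\nu}\,\nu^N.
\end{aligned}\tag{17}$$
The coefficient of $\gamma^N$ is positive.

The all-zero cube of side $2$ is a legal pattern, since it occurs in the image of two horizontally adjacent zeros. All corners of $\sigma(0)$ are zeros. So iterating $\sigma$ on this cube, centred at the origin, yields some $\omega\in\Omega$.

For $T=q^N$, the operator $A_\omega|_{(-T,T)^d}$ is a direct sum of $2^d$ copies of $A|_{\sigma^N(0)}$. By Shubin's formula, the $Q^N$ term of (17) gives the volume term. Since $\gamma^N=T^e$, the asserted asymptotics follow.

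**The coefficient is not a measure.** Let $\tau(h)$ be the coefficient of $\nu^N$ in $(Z^N\chi(h))(0)$. Then $\tau\Gamma=\nu\tau$, so $\tau$ depends only on the $H_s$-component. By (16),
$$\tau(\rho_s(\psi_k))=\frac{c(1-f)}{\nu}\Big(\frac{qw}{\nu}\Big)^k.\tag{18}$$
The $\alpha$-Hölder norm of $\psi_k$ is $O(q^{\alpha k})$. Since $\gamma>\nu$, the functional $\rho_s$ is unbounded in that norm.

Suppose that a finite signed measure on a compact interval $J'\supset J$ represented $\rho_s$ on polynomials. By Theorem 1 with $\alpha=1$ and density of polynomials, it would represent $\psi\mapsto\rho_s(\psi|_J)$ on $C^1(J')$. But each $\psi_k|_J$ has a $C^1$ extension bounded by $5$, and this contradicts (18).

Finally, if $\mathcal N_s$ had finite variation, integration by parts in (5) would produce such a measure. This proves (a).

### 6.2. Part (b): the logarithm is necessary

Consider the primitive substitution
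$$\sigma(a)=ab\,aabb,\qquad\sigma(b)=aabb\,aabb.$$
Give $a$ and $b$ the lengths $3$ and $4$. Then the expansion factor is $7$. Let $\Lambda$ be the set of left endpoints of the tiles.

Cutting a substituted sequence in the middle of every $ba$ recovers the pieces $ab$ and $aabb$. Each substituted letter consists of two pieces, and the piece $ab$ always comes first. Hence $\sigma$ is injective on the hull.

Both images begin with $a$ and end with $b$. For such a *proper* substitution, $H^1(\Omega;\mathbb R)$ is the direct limit of $\mathbb R^2$ under the substitution matrix [Sa1, Chapter 6]. That matrix has eigenvalues $7$ and $0$, so $\dim H=1$.

Let $A$ have nearest-neighbour hopping $1$, with potential $0$ on $a$ and $1$ on $b$. For a finite word $u$, let $n(u)$ count the nonpositive eigenvalues of the corresponding Jacobi matrix. Write $|u|_a$ and $|u|_b$ for the letter counts, and put
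$$\Delta(u)=n(u)-\tfrac12|u|_a-\tfrac13|u|_b.$$

The matrices of $aa$ and $bbb$ are
$$\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix}.$$
Each is invertible and has exactly one negative eigenvalue. In each inverse, the first and last diagonal entries vanish and the off-diagonal corner entries are $\pm1$.

Taking the Schur complement of such a block therefore deletes it from the word. At most one hopping sign changes, and a diagonal unitary removes that sign. By additivity of inertia, deleting $aa$ or $bbb$ lowers $n$ by one, and so leaves $\Delta$ unchanged. These deletions reduce $\sigma(a)$ to $a$ and $\sigma(b)$ to $b$.

Let
$$w_k=\sigma^{k-1}(ab)\cdots\sigma(ab)\,ab.$$
By induction, $w_ka$ is a prefix of $\sigma^k(a)$. The deletions reduce $w_k$ to $(ab)^k$.

Listing the $a$-sites first, the matrix of $(ab)^k$ is
$$\begin{pmatrix}0&K\\K^{\mathsf T}&\mathrm{Id}\end{pmatrix},$$
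where $K$ is bidiagonal with ones on the diagonal. Its Schur complement $-KK^{\mathsf T}$ is negative definite. Thus $n((ab)^k)=k$, and $\Delta(w_k)=k/6$.

The word $w_k$ has geometric length $T_k=7+\dots+7^k$, and contains $T_k/7$ copies of each letter. Choose $\omega$ whose right half is $\lim_k\sigma^k(a)$, starting at $0$. Then
$$n_\omega([0,T_k),0)=\frac5{42}T_k+\frac k6.$$
Hence $\mu((-\infty,0])=5/42$, and the remainder is exactly $k/6\sim\frac16\log_7T_k$.

For $d\ge2$, take the product set $\Lambda^d$ and let $A$ act along the first coordinate. The top cohomology is one-dimensional by the Künneth formula. On $[0,T_k)^d$ the remainder is exactly $(k/6)(2T_k/7)^{d-1}$. This proves (b). ∎
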